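\documentclass[11pt]{amsart}

\newcommand{\BC}{{\mathbf C}}
\newcommand{\BQ}{{\mathbf Q}}
\newcommand{\BR}{{\mathbf R}}
\newcommand{\BZ}{{\mathbf Z}}

\newcommand{\CF}{{\mathcal F}}
\newcommand{\CG}{{\mathcal G}}
\newcommand{\CT}{{\mathcal T}}
\newcommand{\CU}{{\mathcal U}}
\newcommand{\FD}{{\mathfrak D}}
\newcommand{\FS}{{\mathfrak S}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fm}{{\mathfrak m}}

\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Symp}{\operatorname{Sp}}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Tr}{\operatorname{Tr}}

\newcommand\buff{\rule[-1ex]{0pt}{3.5ex}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title[Hyperelliptic and nonhyperelliptic Jacobians]
{Hyperelliptic and nonhyperelliptic curves of genus at most seven with isomorphic Jacobians}
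\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 14H40; Secondary 14H45, 14K10}
\keywords{Curve, Jacobian, polarization, hyperelliptic, cyclic cover, strong approximation}

\begin{abstract}
We prove that for every $g$ with $3\le g\le 7$ there are a hyperelliptic curve
and a nonhyperelliptic curve of genus $g$ over $\BC$ whose unpolarized Jacobians
are isomorphic. In genus~$4$, one hyperelliptic curve can share its Jacobian with
arbitrarily many nonhyperelliptic curves. In genus~$3$, one abelian variety can be
the Jacobian of arbitrarily many hyperelliptic curves and arbitrarily many plane
quartics. These results extend a theorem of Howe, which concerns a single
hyperelliptic curve of genus~$3$. In each genus our hyperelliptic curves are dense
in an explicit family of dimension $2$ or~$3$.
\end{abstract}

\maketitle

\section{Introduction}

By Torelli's theorem, one can tell from the polarized Jacobian of a curve whether
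the curve is hyperelliptic. Howe~\cite{howe:quartics} showed that in genus~$3$
this information can be lost with the polarization: for every $n$ he wrote down
$n$ plane quartics and one hyperelliptic curve over $\BC$ with isomorphic
unpolarized Jacobians. In this paper we show that the information can also be lost
in genus $4$, $5$, $6$, and~$7$. We show further that $n$ can still be arbitrary in
genus~$4$, and that in genus~$3$ the one hyperelliptic curve can be replaced by
$n$ of them.

We begin by describing the hyperelliptic curves. Fix $g$ with $3\le g\le 7$, and
let $d$ be the corresponding integer in Table~\ref{table}. Let $\CF$ be the set of
monic separable polynomials $f\in\BC[u]$ of degree $d$ with $f(0)=1$. This is a
connected complex manifold of dimension $d-1$, and we give it the analytic
topology. For $f\in\CF$ let $H(f)$ be the hyperelliptic curve of genus $g$ whose
equation appears in the table.

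\begin{theorem}
\label{main}
Let $3\le g\le 7$ and let $n$ be a positive integer. For every $f$ in a dense
subset of $\CF$, the Jacobian of $H(f)$ is isomorphic, as an unpolarized abelian
variety, to the Jacobians of
\begin{enumerate}
\item[1.] $n$ hyperelliptic curves and $n$ smooth plane quartics, if $g=3${\rm;}
\item[2.] $n$ nonhyperelliptic curves, if $g=4${\rm;}
\item[3.] two nonhyperelliptic curves, if $g=5${\rm;}
\item[4.] one nonhyperelliptic curve, if $g=6$ or $g=7$.
\end{enumerate}
In each case the curves listed are pairwise nonisomorphic.
\end{theorem}

\begin{table}[ht]
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|c|c|}
\hline
$g$ & $H(f)$ & $d$ & $m$ & $\rho(x,y)$ & $I$ & $I'$ & $e$ \buff\\ \hline\hline
$3$ & $y^2=xf(x^2)$ & $3$ & $2$ & $(-x,iy)$ & $\{1,3\}$ & $\{2\}$ & -- \buff\\ \hline
$4$ & $y^2=f(x^3)$ & $3$ & $3$ & $(\omega x,y)$ & $\{1,4\}$ & $\{2\}$ & $2$ \buff\\ \hline
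$5$ & $y^2=f(x^3)$ & $4$ & $3$ & $(\omega x,y)$ & $\{1,4\}$ & $\{2,5\}$ & $3$ \buff\\ \hline
$6$ & $y^2=xf(x^3)$ & $4$ & $3$ & $(\omega x,\omega^2y)$ & $\{1,4\}$ & $\{3,6\}$ & $2$ \buff\\ \hline
$7$ & $y^2=f(x^4)$ & $4$ & $4$ & $(ix,-y)$ & $\{1,5\}$ & $\{3,7\}$ & $2$ \buff\\ \hline
\end{tabular}
\end{center}
\vspace{1ex}
\caption{The curves $H(f)$ and an automorphism $\rho$ of each, where $\omega$ is a
primitive cube root of unity. The polynomial $f$ has degree $d$ and is evaluated
at $u=x^m$. The last three columns are used in Section~\ref{section-deforming}.}
\label{table}
\end{table}

Examples of each kind exist over number fields. Unlike Howe's construction,
however, our proof does not produce their coefficients. We also do not know whether
a hyperelliptic and a nonhyperelliptic complex curve of genus $g\ge 8$ can have
isomorphic Jacobians.

For $g\ge4$ the idea of the proof is as follows. The curve $H(f)$ is a cyclic cover
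of a curve of genus $1$ or~$2$. Moving the branch points of this cover makes it
nonhyperelliptic, but leaves one part of its Jacobian unchanged. The other part
moves in the symmetric domain of $\SU(2,1)$ or $\SU(2,2)$. In
Section~\ref{section-producing} we find a large supply of tuples of points of these
domains that give the same unpolarized abelian variety. We study the covers in
Section~\ref{section-deforming}, and in Sections~\ref{section-low}
and~\ref{section-high} we prove Theorem~\ref{main} by showing that some of the
tuples come from curves. Section~\ref{section-final} treats fields of definition
and explains why the argument stops at genus~$7$.

Distinct curves with isomorphic Jacobians go back to Humbert~\cite{humbert} in
genus~$2$, where Hayashida and Nishi~\cite{hayashida, hayashida-nishi} proved that
the number of such curves is unbounded. Examples with simple Jacobians are due to
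Lange~\cite{lange} in genus $2$ and~$3$ and to Ciliberto and
van der Geer~\cite{ciliberto-vandergeer} in genus~$4$, and Prasad~\cite{prasad}
found pairs of large genus by a group-theoretic method. The results closest to ours
are those of~\cite{howe:quartics} and Howe's later one-parameter
family~\cite{howe:families} of pairs consisting of a hyperelliptic curve and a plane
quartic. We know of no earlier example over $\BC$, in genus greater than~$3$, in
which one curve is hyperelliptic and the other is not. Such examples are necessarily
special, since Naranjo and Pirola~\cite{naranjo-pirola} showed that a very general
hyperelliptic Jacobian of dimension at least $4$ is not even isogenous to a
nonhyperelliptic one.

Several of our ingredients have precedents. The device of changing one part of a
Jacobian while keeping the rest, together with the gluing, is taken
from~\cite{howe:quartics}, and our prime-by-prime choices play the role of Howe's
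choice of a divisor of a squarefree integer. Rains, Rubin, Scholl, Sharif, and
Silverberg~\cite{rrsss} proved that the pairs of principally polarized abelian
varieties of dimension $g\ge2$ that are isomorphic without polarization are Zariski
dense among all pairs; Proposition~\ref{density} is an analytic statement of a
similar kind. Our genus-$3$ family is one of the special families listed by
Moonen~\cite{moonen}. Our genus-$4$ covers are those of Pirola~\cite{pirola}, which
also fill out a special subvariety~\cite{fpp}; see also~\cite{grushevsky-moller}.
Finally, perturbing a transverse intersection until it becomes rational is a
standard way of proving density, used for example by Colombo and
Pirola~\cite{colombo-pirola}.

\section{Producing isomorphisms between unpolarized abelian varieties}
\label{section-producing}

Let $\Lambda$ be a lattice with a unimodular alternating form $E$, and let
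$\Lambda\otimes\BQ=V\oplus W$ be an orthogonal decomposition, where $W$ may be
zero. Let $\FS$ be the Siegel space of $V$, that is, the space of complex structures
$z$ on $V_\BR$ that preserve $E$ and satisfy $E(v,zv)>0$ for $v\ne0$. The group
$\Symp(V_\BR)$ acts transitively on $\FS$ by $h\cdot z=hzh^{-1}$.

We call two points $z,z'\in\FS$ {\it equivalent\/} if $z'=\gamma z\gamma^{-1}$ for
some $\BQ$-linear automorphism $\gamma$ of $V$ such that
$(\gamma\oplus 1_W)\Lambda=\Lambda$. We do not ask that $\gamma$ preserve~$E$.
If $z$ and $z'$ are equivalent and $w$ is any complex structure on $W_\BR$, then
$\gamma\oplus 1_W$ gives an isomorphism of complex tori
\begin{equation}
\label{tori}
(\Lambda_\BR,\,z\oplus w)/\Lambda\ \cong\ (\Lambda_\BR,\,z'\oplus w)/\Lambda.
\end{equation}

Now let $\rho$ be a symplectic automorphism of $V$ satisfying $\rho^2+\rho+1=0$ or
$\rho^2+1=0$. Put $K=\BQ(\rho)$ and $\delta=\rho-\rho^{-1}$, and let $|\delta|$ be
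the positive real number with $\delta^2=-|\delta|^2$. There is a unique Hermitian
form $\Phi$ on the $K$-vector space $V$ with $E=\Tr_{K/\BQ}(\delta\Phi)$. Let
$G\subset\Symp(V)$ be its special unitary group, an algebraic group over~$\BQ$, and
let $\FD\subset\FS$ be the set of points that commute with~$\rho$. Then $\FD$ is the
Hermitian symmetric domain of $G(\BR)$. For every $z\in\FD$, the multiplicities of
the two eigenvalues of $\rho$ on the complex vector space $(V_\BR,z)$ give the
signature of $\Phi$, which we regard as an unordered pair. The dimension of $\FD$ is
their product.

\begin{proposition}
\label{density}
Let $\ell$ be a positive integer.
\begin{enumerate}
\item[1.] Suppose the signature is $(2,1)$. Then the tuples whose entries are all
equivalent to one another are dense in $\FD^\ell\times\FS^\ell$, and hence also
in~$\FD^\ell$.
\item[2.] Suppose the signature is $(2,2)$. Let $s$ be a symplectic involution of
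$V$ with $s\rho s=\rho^{-1}$, and let $\Sigma$ be the set of its fixed points
in~$\FD$. Then there is a dense set of tuples $(h_1,\ldots,h_\ell)\in G(\BR)^\ell$
such that the points $h_1\cdot z,\ldots,h_\ell\cdot z$ are equivalent for every
$z\in\Sigma$.
\end{enumerate}
\end{proposition}

We will use two approximation theorems, for which we refer to Chapter~7
of~\cite{platonov-rapinchuk}. The first is weak approximation: if $G'$ is the
special unitary group of a nondegenerate Hermitian form over an imaginary quadratic
field and $S$ is a finite set of primes, then $G'(\BQ)$ is dense in
$G'(\BR)\times\prod_{p\in S}G'(\BQ_p)$. The second is strong approximation: for a
number field $F$, the group $\SL_k(F)$ is dense in the group of points of $\SL_k$
over the finite adeles of~$F$.

Both parts of the proposition come from one lemma. Let $Z$ be a closed
$\BQ$-subgroup of $\GL(V)$ that is isomorphic to the restriction of scalars of some
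$\SL_k$ from a number field. Call $t\in\Symp(V)(\BQ)$ {\it admissible\/} if for all
but finitely many primes $p$ there is a unit $\nu$ of $\BZ_p[\rho]$ with
$t\nu\in Z(\BQ_p)$. For example, every symplectic element of $Z(\BQ)$ is admissible.

\begin{lemma}
\label{twisting}
Let $\CG=\prod_j G_j$ be a finite product in which each $G_j$ is either $G$ or
$\Symp(V)$. Let $M$ be the subgroup of $\CG(\BR)$ generated by the tuples
$(t_jbt_j^{-1})_j$, where $b\in G(\BR)$ and where each $t_j$ is admissible and
satisfies $t_jGt_j^{-1}\subseteq G_j$. Then every element of $M$ is a limit of
tuples $(h_j)\in\CG(\BQ)$ such that the points $h_j\cdot z$ are equivalent to one
another whenever $z\in\FS$ commutes with $Z(\BQ)$.
\end{lemma}

\begin{proof}
For each prime $p$ write $Z_p=Z(\BQ_p)$, and let $\Gamma_p$ be the group of
$\gamma\in\GL(V\otimes\BQ_p)$ such that $\gamma\oplus1_W$ maps
$\Lambda\otimes\BZ_p$ onto itself. This group is compact and open. For all but
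finitely many $p$ it is the stabilizer of $(\Lambda\cap V)\otimes\BZ_p$ and contains
the units of $\BZ_p[\rho]$. Call $(h_j)\in\CG(\BQ)$ {\it matched\/} if for every $p$
the double coset $\Gamma_ph_jZ_p$ is independent of~$j$.

We first check that matched tuples have the property in the lemma. Let $h$ and $h'$
be entries of a matched tuple. For every $p$ the set
$$\{c\in Z_p : h'ch^{-1}\in\Gamma_p\}$$
is open and nonempty, and for all but finitely many $p$ it equals
$Z_p\cap\Gamma_p$. By strong approximation some $c\in Z(\BQ)$ lies in all of these
sets. Then $\gamma=h'ch^{-1}$ satisfies $(\gamma\oplus1_W)\Lambda=\Lambda$, and if
$z$ commutes with $c$ then $\gamma$ conjugates $h\cdot z$ to $h'\cdot z$.

It remains to show that $M$ lies in the closure of the set of matched tuples. The
identity is matched, and the given generating set of $M$ is closed under inversion.
So it suffices to prove that if $(h_j)$ is matched and the $t_j$ are as in the
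statement, then $(h_jt_jbt_j^{-1})$ is matched for a set of $b\in G(\BQ)$ that is
dense in $G(\BR)$.

Choose a finite set $S$ of primes such that for all $p\notin S$ and all $j$, the
elements $h_j$ and $t_j$ lie in $\Gamma_p$, and there is a unit $\nu_j$ of
$\BZ_p[\rho]$ with $\nu_j\in\Gamma_p$ and $t_j\nu_j\in Z_p$. By weak approximation,
the $b\in G(\BQ)$ such that
$$h_jt_jbt_j^{-1}h_j^{-1}\in\Gamma_p\qquad\text{for all $j$ and all $p\in S$}$$
are dense in $G(\BR)$. Take any such $b$. For $p\in S$ we have
$$\Gamma_p\,h_jt_jbt_j^{-1}\,Z_p=\Gamma_p\,h_j\,Z_p.$$
For $p\notin S$ we have $t_j^{-1}Z_p=\nu_jZ_p$, and $\nu_j$ commutes with $b$
because $b$ is $K$-linear. Therefore
$$\Gamma_p\,h_jt_jbt_j^{-1}\,Z_p=\Gamma_p\,b\nu_j\,Z_p
=\Gamma_p\,\nu_jb\,Z_p=\Gamma_p\,b\,Z_p.$$
In both cases the double coset is independent of~$j$.
\end{proof}

\begin{proof}[Proof of Proposition~{\rm\ref{density}}]
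In each case we will choose $Z$ so that the group $M$ of Lemma~\ref{twisting} is all
of $\CG(\BR)$. Let $M_j\subseteq G_j(\BR)$ be the intersection of $M$ with the $j$th
factor. The identity is admissible, so $M$ contains the diagonal copy of $G(\BR)$,
and therefore $G(\BR)$ normalizes~$M_j$. By twisting only the $j$th entry we also
see that
\begin{equation}
\label{commutator}
tbt^{-1}b^{-1}\in M_j
\end{equation}
for all $b\in G(\BR)$ and all admissible $t$ with $tGt^{-1}\subseteq G_j$.

Suppose some admissible $t$ normalizes $G$ but does not centralize $G(\BR)$. Then
the elements~\eqref{commutator} form a connected subset of $G(\BR)$ with more than
one point, so $M_j\cap G(\BR)$ is an infinite normal subgroup of $G(\BR)$. Every
proper normal subgroup of $\SU(2,1)$ or $\SU(2,2)$ lies in the finite center. Thus
the existence of such a $t$ implies that $M_j\supseteq G(\BR)$ for every~$j$.

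We prove statement~2 first, with $\CG=G^\ell$. The algebra $K\oplus Ks$ is
isomorphic to the algebra of $2\times2$ matrices over $\BQ$, and we let
$Z\cong\SL_2$ be its group of elements of reduced norm~$1$. Every point of $\Sigma$
commutes with $Z(\BQ)$. The reduced norm of $s$ is $-1$, and for $p>3$ the ring
$\BZ_p[\rho]$ is unramified over $\BZ_p$ and so has a unit of norm~$-1$. Hence $s$
is admissible. It normalizes $G$, and it does not commute with the scalar
$\delta/|\delta|$, which lies in $G(\BR)$ because $\dim_KV=4$. So $M=\CG(\BR)$, and
statement~2 follows from Lemma~\ref{twisting}.

For statement~1 we take $\CG=G^\ell\times\Symp(V)^\ell$. Choose a $\Phi$-orthogonal
$K$-basis $v_1,v_2,v_3$ of $V$, and let $\delta'$ be the endomorphism that acts on
$Kv_i$ as $\pm\delta$, where the sign is that of $\Phi(v_i,v_i)$. Both signs occur,
and $z_0=\delta'/|\delta|$ is a point of~$\FD$. Let $K'=\BQ(\delta')$, and let $Z$
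be the group $\SL_3$ of the $K'$-vector space $V$, viewed as a group over~$\BQ$.
Then $z_0$ commutes with $Z(\BQ)$. The diagonal matrix with entries $-1,-1,1$ lies
in $Z(\BQ)\cap G(\BQ)$ and is not central in $G(\BR)$, so $M_j\supseteq G(\BR)$ for
every~$j$.

Now let $G_j=\Symp(V)$, and let $\fg$ be the Lie algebra of $G(\BR)$. We have
$$\mathfrak{sp}(V_\BR)=\fg\oplus\BR\delta\oplus\fm,$$
where $\fm$ consists of the elements that anticommute with~$\delta$. As a
$\fg$-module, $\fm$ is the real module underlying $\Sym^2\BC^3$, which is
irreducible because $\Sym^2\BC^3$ is irreducible and not isomorphic to its
conjugate. So the three summands are irreducible and pairwise nonisomorphic.

In particular, a symplectic automorphism that normalizes $\fg$ must conjugate
$\delta$ to $\pm\delta$. The group $Z\cap\Symp(V)$ is the special unitary group of a
definite Hermitian form over~$K'$. Its group of real points is a connected group
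$\SU(3)$, which does not commute with the nonscalar $K'$-linear map~$\delta$, and so
does not normalize~$\fg$. By weak approximation there is a symplectic $t\in Z(\BQ)$
with $t\fg t^{-1}\ne\fg$. By~\eqref{commutator}, the group $M_j$ contains
$tG(\BR)t^{-1}$ as well as $G(\BR)$. Hence it contains the connected Lie subgroup
whose Lie algebra is generated by $\fg$ and $t\fg t^{-1}$.

The algebra $t\fg t^{-1}$ is perfect and differs from $\fg$, so it is not contained
in $\fg\oplus\BR\delta$. The Lie algebra generated by $\fg$ and $t\fg t^{-1}$
therefore contains~$\fm$. It then contains $\fm+[\fm,\fm]$, which is a nonzero ideal
of the simple Lie algebra $\mathfrak{sp}(V_\BR)$. Thus $M_j=\Symp(V_\BR)$, and
$M=\CG(\BR)$. Since $\CG(\BR)$ acts transitively on $\FD^\ell\times\FS^\ell$,
statement~1 follows from Lemma~\ref{twisting} applied to~$z_0$.
\end{proof}

\section{Deforming the hyperelliptic curves}
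\label{section-deforming}

Fix $g$, and let $\CU$ be a small open ball in~$\CF$. To prove Theorem~\ref{main} it
is enough to find one suitable $f$ in~$\CU$. Identify the groups $H_1(H(f),\BZ)$ for
$f\in\CU$ with a single lattice $\Lambda$, and let $E$ be the intersection form.
The automorphism $\rho$ in Table~\ref{table} acts on $\Lambda$ and has order $3$
or~$4$. If the order is $3$, let $V$ and $W$ be the kernels of $\rho^2+\rho+1$ and
$\rho-1$ on $\Lambda\otimes\BQ$. If the order is $4$, let them be the kernels of
$\rho^2+1$ and $\rho^2-1$. We are now in the setting of
Section~\ref{section-producing}. The Jacobian of $H(f)$ is
$$(\Lambda_\BR,\,z(f)\oplus w(f))/\Lambda,$$
where $z\colon\CU\to\FD$ is holomorphic and $w(f)$ is a complex structure
on~$W_\BR$.

\begin{lemma}
\label{immersion}
The signature is $(2,1)$ for $g=3,4$ and $(2,2)$ for $g=5,6,7$. In every case the
map $z\colon\CU\to\FD$ is an immersion.
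\end{lemma}

\begin{proof}
The forms $\eta_j=x^{j-1}\,dx/y$, for $1\le j\le g$, are eigenvectors for $\rho$ and
give a basis of the holomorphic differentials on $H(f)$. The dual of $(V_\BR,z(f))$
is spanned by those whose eigenvalue has the same order as~$\rho$. There are two
such eigenvalues, and they occur for the sets of indices $I$ and $I'$ in
Table~\ref{table}. This gives the signatures.

Consider the map $u=x^m$ from $H(f)$ to the projective line. It is branched only
over $0$, $\infty$, and the roots of~$f$. From the table we see that the products
$\eta_j\eta_{j'}$ with $j\in I$ and $j'\in I'$ are, up to a constant, the pullbacks
of
$$\frac{u^k\,du^2}{uf(u)},\qquad 0\le k\le d-2.$$
These form a basis of the quadratic differentials on the line with at most simple
poles at the $d+2$ points just listed and no other poles.

Let $\xi$ be a nonzero tangent vector to $\CU$ at~$f$. Because the product of the
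roots of $f$ is fixed, $\xi$ gives a nontrivial first-order deformation of the
$(d+2)$-pointed line. By Serre duality its Kodaira--Spencer class pairs nontrivially
with one of the differentials above. Pulling back to $H(f)$ multiplies this pairing
by the degree of~$u$. So the Kodaira--Spencer class $\kappa$ of the deformation of
$H(f)$ satisfies $\langle\kappa,\eta_j\eta_{j'}\rangle\ne0$ for some $j\in I$ and
$j'\in I'$. The derivative of the period map along $\xi$ is the symmetric form
$(\eta,\eta')\mapsto\langle\kappa,\eta\eta'\rangle$ on holomorphic differentials
(see~\cite{oort-steenbrink}), and $dz(\xi)$ is its restriction to the dual of
$(V_\BR,z(f))$. Hence $dz(\xi)\ne0$.
\end{proof}

For the rest of this section suppose $g\ge4$, and let
$Y(f)=H(f)/\langle\rho\rangle$. For $g=4,5$ this is the genus-$1$ curve $v^2=f(u)$,
with $v=y$. For $g=6,7$ it is the genus-$2$ curve $v^2=uf(u)$, with $v=xy$ and
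$v=x^2y$ respectively. In every case we recover $H(f)$ from $Y(f)$ by extracting an
$m$th root of~$u$. The branch points are the zeros and poles of $u$ on $Y(f)$, and
there are $3$, $4$, $2$, $2$ of them for $g=4,5,6,7$. When $g=7$ the zero and the
pole are double, so the intermediate cover $H(f)/\langle\rho^2\rangle\to Y(f)$ is
unramified.

We now move the branch points. If $Y(f)$ has genus $1$ we keep one of them fixed,
and if it has genus $2$ we move both. The number of moving points is the integer $e$
in Table~\ref{table}. After shrinking $\CU$, choose disjoint coordinate discs about
the branch points that depend holomorphically on~$f$. The positions of the moving
points are then described by a point $\tau$ of a small polydisc $\CT\subset\BC^e$
about~$0$. The resulting family of pointed curves over $\CU\times\CT$ is
topologically trivial, so the covers $H(f)\to Y(f)$ extend to a holomorphic family
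of cyclic covers
$$C(f,\tau)\to Y(f),\qquad\text{with } C(f,0)=H(f).$$
Each $C(f,\tau)$ is a smooth curve of genus $g$ with an action of $\rho$, and we
identify its homology with~$\Lambda$. Its Jacobian gives a point $z(f,\tau)\in\FD$
that depends holomorphically on $(f,\tau)$.

\begin{lemma}
\label{covers}
Suppose $g\ge4$ and $f\in\CU$.
\begin{enumerate}
\item[1.] If $z(f,\tau)$ is equivalent to $z(f)$, then $C(f,\tau)$ and $H(f)$ have
isomorphic unpolarized Jacobians.
\item[2.] Any given curve is isomorphic to $C(f,\tau)$ for only finitely
many~$\tau$.
\item[3.] For all $\tau$ in a dense open subset of $\CT$, the curve $C(f,\tau)$ is
nonhyperelliptic and the map $z(f,\,\cdot\,)\colon\CT\to\FD$ is an immersion
at~$\tau$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Y'$ be the quotient of $C(f,\tau)$ by $\rho$ if $g<7$, and by $\rho^2$ if
$g=7$. Then $Y'$ is either $Y(f)$ or an unramified double cover of $Y(f)$, so it
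does not vary with~$\tau$. The push-forward map identifies $W$ with $H_1(Y',\BQ)$,
compatibly with the complex structures. Thus the complex structure on $W_\BR$ is
$w(f)$ for every~$\tau$, and statement~1 follows from~\eqref{tori}.

A curve $C$ of genus $g$ has finitely many automorphisms~$\rho$. For each of them
there are only finitely many isomorphisms $C/\langle\rho\rangle\to Y(f)$, provided
that in genus~$1$ we require some branch point to go to the point that we kept
fixed. The branch locus in $Y(f)$ determines $\tau$, so statement~2 follows.

If $z(f,\tau)=z(f,\tau')$, then $C(f,\tau)$ and $C(f,\tau')$ have the same polarized
Jacobian. By Torelli's theorem and statement~2, the map $z(f,\,\cdot\,)$ has finite
fibers, so it is an immersion on a dense open set.

Finally, suppose $C(f,\tau)$ is hyperelliptic. The hyperelliptic involution commutes
with $\rho$, so it descends to an involution $\iota$ of $Y(f)$ that has a rational
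quotient and preserves the branch locus. If $Y(f)$ has genus~$2$, then $\iota$ is
its hyperelliptic involution, and the two branch points are either exchanged by
$\iota$ or both fixed by it. If $Y(f)$ has genus~$1$, then $\iota$ has the form
$R\mapsto R_0-R$ and has at least two orbits on the branch points
$R_1,R_2,\ldots$\,. This gives a relation $R_i+R_j=R_k+R_l$ with
$\{i,j\}\cap\{k,l\}=\emptyset$, in which some moving point has a nonzero
coefficient. In either case $\tau$ lies in one of finitely many proper closed
analytic subsets of~$\CT$.
\end{proof}

Lemma~\ref{covers} shows that for any $f\in\CU$ and $r\ge1$ we can choose
$\tau_1,\ldots,\tau_r$ so that the curves $C(f,\tau_j)$ are nonhyperelliptic and
pairwise nonisomorphic, and so that $z(f,\,\cdot\,)$ is an immersion at
each~$\tau_j$. We call such a point $(f,\tau_1,\ldots,\tau_r)$ of $\CU\times\CT^r$
{\it good}. The good points form an open set, because the moduli space of curves is
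separated and the hyperelliptic locus is closed in it.

\section{Proof of Theorem~\ref{main} in genus $3$ and $4$}
\label{section-low}

In these two cases $\CU$ and $\FD$ both have dimension~$2$, so by
Lemma~\ref{immersion} the map $z\colon\CU\to\FD$ is a local isomorphism.

Suppose $g=3$. Then $\rho^2$ is the hyperelliptic involution, so $W=0$ and $\FS$ is
the Siegel space of genus~$3$. The period points of smooth plane quartics form a
nonempty open subset $\FS^\circ$ of~$\FS$, and $z(\CU)$ is open in~$\FD$. The
countable group $\Symp(\Lambda)$ acts properly discontinuously on~$\FS$. Hence the
tuples in $z(\CU)^n\times(\FS^\circ)^n$ whose $2n$ entries lie in distinct orbits
form a nonempty open subset of $\FD^n\times\FS^n$. By Proposition~\ref{density},
one of these tuples has all of its entries equivalent. It gives $n$ curves $H(f)$
with $f\in\CU$ and $n$ smooth plane quartics. These curves are pairwise
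nonisomorphic, and by~\eqref{tori} their Jacobians are all isomorphic.

Suppose $g=4$, so that $e=2$. Consider the map $\CU\times\CT^n\to\FD^{n+1}$ given by
$$(f,\tau_1,\ldots,\tau_n)\mapsto
\bigl(z(f),\,z(f,\tau_1),\,\ldots,\,z(f,\tau_n)\bigr).$$
At a good point its derivative is block triangular, with invertible $2\times2$
blocks on the diagonal. So the image of the set of good points is open and nonempty.
By Proposition~\ref{density} this image contains a tuple of equivalent points, and
Lemma~\ref{covers} shows that the corresponding $n$ nonhyperelliptic curves
$C(f,\tau_j)$ have the same Jacobian as~$H(f)$.

\section{Proof of Theorem~\ref{main} in genus $5$, $6$, and $7$}
\label{section-high}

Now $\CU$ has dimension $3$ and $\FD$ has dimension~$4$, so our period maps are no
longer open. We will use the second part of Proposition~\ref{density} together with
a transversality argument. Let $T$ be the space of complex $2\times2$ matrices, and
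let $T_0$ be the subspace of symmetric matrices. Let $N$ be the group of pairs
$(A,B)$ of unitary $2\times2$ matrices with $\det A=\det B$, acting on $T$ by
$X\mapsto AXB^{\mathsf T}$. This action is irreducible, and it includes
multiplication by every scalar of absolute value~$1$.

\begin{lemma}
\label{involution}
There is a symplectic involution $s$ of $V$ with $s\rho s=\rho^{-1}$ whose fixed
locus $\Sigma\subset\FD$ is a complex submanifold containing a point $z_*$ with the
following property. The tangent space to $\FD$ at $z_*$, the tangent space to
$\Sigma$ at $z_*$, and the stabilizer of $z_*$ in $G(\BR)$ can be identified
compatibly with $T$, $T_0$, and~$N$.
\end{lemma}

\begin{proof}
Let $f_*=u^4+1$. The curve $H(f_*)$ has the involution
$$s(x,y)=(1/x,\ y/x^{g+1}),$$
and substitution shows that $s\rho s=\rho^{-1}$ for $g=5,6,7$. A path in $\CF$ from
$f_*$ to $\CU$ identifies $H_1(H(f_*),\BZ)$ with $\Lambda$, respecting $E$
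and~$\rho$. In this way $s$ becomes a symplectic involution of $V$, and the Jacobian
of $H(f_*)$ gives a point $z_*\in\FD$ fixed by~$s$. Since $s$ acts on $\FD$ as a
holomorphic involution, $\Sigma$ is a complex submanifold.

Let $U=(V_\BR,z_*)$, with the Hermitian metric given by $E$, and let $U_1$ and $U_2$
be the eigenspaces of $\rho$ on~$U$. The tangent space to $\FS$ at $z_*$ is
$\Sym^2U$, and the tangent space to $\FD$ is its $\rho$-invariant part
$U_1\otimes U_2$. The involution $s$ is a unitary map of $U$ that exchanges $U_1$
and~$U_2$. An orthonormal basis of $U_1$ and its image under $s$ identify
$U_1\otimes U_2$ with $T$ in such a way that $s$ acts by transposition. So the
tangent space to $\Sigma$ is~$T_0$.

A symplectic map that commutes with $\rho$ and $z_*$ is a pair $(A,B)$ of unitary
maps of $U_1$ and~$U_2$. The field $K$ acts on $U_1$ and $U_2$ through conjugate
embeddings, so the pair lies in $G(\BR)$ exactly when
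$\det A\cdot\overline{\det B}=1$. Thus the stabilizer is~$N$.
\end{proof}

\begin{lemma}
\label{linear}
Let $r$ be $1$ or $2$, and let $P_1,\ldots,P_r$ be subspaces of $T$ of
codimension~$2/r$. Let $\alpha,\beta_1,\ldots,\beta_r\colon\BC^3\to T$ be linear
maps, with $\alpha$ injective. Then there are $k_0,\ldots,k_r\in N$ such that the
only $\xi\in\BC^3$ satisfying
$$k_0\alpha\xi\in T_0\qquad\text{and}\qquad
k_j\beta_j\xi-k_0\alpha\xi\in k_jP_j\quad(1\le j\le r)$$
is $\xi=0$.
\end{lemma}

\begin{proof}
Since $T$ is irreducible, we can choose $k_0$ with $k_0\alpha(\BC^3)\ne T_0$. Then
$Q=k_0\alpha(\BC^3)\cap T_0$ has dimension~$2$. We claim that $k_1,\ldots,k_r$ can
be chosen so that the natural map $Q\to\bigoplus_jT/k_jP_j$ is an isomorphism.

Suppose $r=2$. By irreducibility, the $N$-translates of a hyperplane have zero
intersection. So we can choose $k_1$ such that $k_1P_1$ does not contain $Q$, and
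then $k_2$ such that $k_2P_2$ does not contain the line $Q\cap k_1P_1$.

Suppose $r=1$. As a representation of the subgroup $\SU(2)\times\SU(2)$ of $N$, we
have
$$\textstyle\bigwedge^2T=\bigl(\Sym^2\BC^2\otimes\bigwedge^2\BC^2\bigr)\oplus
\bigl(\bigwedge^2\BC^2\otimes\Sym^2\BC^2\bigr).$$
The two summands are irreducible and nonisomorphic, and transposition exchanges
them. Because $Q\subset T_0$, a generator $q$ of $\bigwedge^2Q$ is fixed by
transposition. Both of its components are therefore nonzero, and its translates span
$\bigwedge^2T$. So there is a $k_1$ for which $k_1^{-1}q$ has nonzero wedge product
with a generator of $\bigwedge^2P_1$. This means that $Q\cap k_1P_1=0$, and the
claim is proved.

Let $L=(k_0\alpha)^{-1}(Q)$. For $\lambda\in\BC$ consider the map of $2$-dimensional
spaces
$$L\to\bigoplus_jT/k_jP_j,\qquad
\xi\mapsto(\lambda k_j\beta_j\xi-k_0\alpha\xi)_j.$$
Its determinant is a polynomial in $\lambda$, which by the claim is nonzero at
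$\lambda=0$. It is therefore nonzero at some $\lambda$ of absolute value~$1$.
Replacing $k_j$ with $\lambda k_j$ for every $j\ge1$ does not change the subspaces
$k_jP_j$, and it gives the elements we want.
\end{proof}

We can now finish the proof of Theorem~\ref{main}. Let $r=2$ if $g=5$, and let $r=1$
if $g=6$ or~$7$. In both cases $4-e=2/r$. Take $s$, $\Sigma$, and $z_*$ as in
Lemma~\ref{involution}, and let
$$\Delta=\{(z,\ldots,z): z\in\Sigma\}\subset\FD^{r+1}.$$
For $h=(h_0,\ldots,h_r)\in G(\BR)^{r+1}$ define a holomorphic map
$\Psi_h\colon\CU\times\CT^r\to\FD^{r+1}$ by
$$\Psi_h(f,\tau_1,\ldots,\tau_r)=
\bigl(h_0^{-1}\cdot z(f),\ h_1^{-1}\cdot z(f,\tau_1),\ \ldots,\
h_r^{-1}\cdot z(f,\tau_r)\bigr).$$
The source has dimension $3+re=4r+1$, which is also the codimension of $\Delta$ at
$(z_*,\ldots,z_*)$.

Fix a good point $o=(f^\circ,\tau_1^\circ,\ldots,\tau_r^\circ)$. Since $G(\BR)$ acts
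transitively on $\FD$, we can choose $h$ with $\Psi_h(o)=(z_*,\ldots,z_*)$. The
derivative of $\Psi_h$ at $o$ has the form
$$(\xi,\theta_1,\ldots,\theta_r)\mapsto
(\alpha\xi,\ \beta_1\xi+\pi_1\theta_1,\ \ldots,\ \beta_r\xi+\pi_r\theta_r).$$
Here $\alpha\colon\BC^3\to T$ is injective by Lemma~\ref{immersion}, and each
$\pi_j\colon\BC^e\to T$ is injective because $o$ is good. Apply Lemma~\ref{linear}
with $P_j$ equal to the image of~$\pi_j$, and replace each $h_j$ with
$h_jk_j^{-1}$. This leaves $\Psi_h(o)$ unchanged and multiplies the $j$th component
of the derivative by~$k_j$.

Suppose the new derivative takes $(\xi,\theta_1,\ldots,\theta_r)$ to a vector
tangent to~$\Delta$. Then $k_0\alpha\xi\in T_0$, and
$k_j\beta_j\xi+k_j\pi_j\theta_j=k_0\alpha\xi$ for $j\ge1$. Lemma~\ref{linear} gives
$\xi=0$, and then every $\theta_j$ is zero as well. Since the dimensions are
complementary, $\Psi_h$ is transverse to $\Delta$ at~$o$.

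By the implicit function theorem, for every $h'$ close enough to $h$ there is a
point $(f,\tau_1,\ldots,\tau_r)$, close to $o$ and therefore good, that $\Psi_{h'}$
maps into~$\Delta$. In other words, there is a $z'\in\Sigma$ with
$$z(f)=h_0'\cdot z'\qquad\text{and}\qquad
z(f,\tau_j)=h_j'\cdot z'\quad(1\le j\le r).$$
Choose $h'$ in the dense set given by the second part of
Proposition~\ref{density}. Then every $z(f,\tau_j)$ is equivalent to $z(f)$. By
Lemma~\ref{covers}, the $r$ pairwise nonisomorphic nonhyperelliptic curves
$C(f,\tau_j)$ have the same unpolarized Jacobian as~$H(f)$. This completes the proof
of Theorem~\ref{main}.

\section{Number fields and higher genus}
\label{section-final}

Although the construction is analytic, it yields examples over number fields.

\begin{corollary}
In each case of Theorem~{\rm\ref{main}} there are examples in which all of the
curves, and the isomorphisms between their Jacobians, are defined over a number
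field.
\end{corollary}

\begin{proof}
Start with an example over~$\BC$. There is a finitely generated
$\overline{\BQ}$-subalgebra $R$ of $\BC$ over which the curves have smooth proper
models and the isomorphisms between the Jacobians are defined. The hyperelliptic
locus is closed in the moduli space of curves, and this space is separated. So the
hyperelliptic curves stay hyperelliptic at every point of $\operatorname{Spec}R$,
and on a dense Zariski open subset the other curves stay nonhyperelliptic and the
nonisomorphic curves stay geometrically nonisomorphic. Specializing at a closed
point of this subset gives an example over $\overline{\BQ}$, and hence over a number
field.
\end{proof}

One would like to know whether the unpolarized Jacobian fails to detect
hyperellipticity in every genus $g\ge3$. Our method does not answer this question.
In Section~\ref{section-high} the number of parameters was exactly equal to the
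codimension of~$\Delta$, and the analogous family of genus~$8$ has too few. That
family is $y^2=f(x^3)$ with $f$ of degree~$6$, and its signature is $(3,3)$. The
domain $\FD$ has dimension~$9$ and $\Sigma$ has dimension~$6$, so $\Delta$ has
codimension $12$ in~$\FD^2$. The polynomial $f$ and the four branch points supply
only $5+4=9$ parameters, so no intersection with $\Delta$ can be transverse.

\end{document}
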